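\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\vac{|0\rangle}
\def\cB{\mathscr{B}}
\def\cP{\mathscr{P}}
\def\cW{\mathscr{W}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Vir}{Vir}

\newtheorem{thm}{Theorem}
\swapnumbers
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{nolabel}[subsection]{}
\numberwithin{equation}{subsection}
\setenumerate[1]{label={\alph*)}}

\title{The singular support of the Ising model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Andrews, van Ekeren and Heluani that the singular support of the Ising model is cut out of the arc space of its associated scheme by one equation and its derivatives. The proof needs no Gr\"obner basis, no enumeration of partitions and no computer. We bound the Hilbert series by following the orders of vanishing of two fields on cyclic modules, and we evaluate the bound with the $q$-Pascal rule. We also recover the bigraded character, the monomial basis and the three $q$-series identities found by these authors.
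\end{abstract}

\section{Introduction}

\begin{nolabel}
Every vertex algebra $V$ degenerates, along Li's filtration $\{F_pV\}$, to a Poisson vertex algebra $\gr_F V$ \cite{li}. The spectrum of $\gr_F V$ is the \emph{singular support} of $V$. The component $R_V=F_0V/F_1V$ is Zhu's $C_2$-algebra, and its arc algebra $JR_V$ maps onto $\gr_F V$ by a morphism $\pi$ of Poisson vertex algebras \cite{arakawa}. To find equations for the singular support is to find generators of $\ker\pi$.

Among the Virasoro minimal models $\Vir_{p,p'}$ with $p<p'$, this kernel vanishes only for $p=2$ \cite{eh}. The first remaining case, the Ising model $V=\Vir_{3,4}$, was settled by Andrews, van Ekeren and Heluani \cite{aeh}. Theorems \ref{thm:q}--\ref{thm:basis} below are theirs. Our contribution is a simpler proof.
\end{nolabel}

\begin{nolabel}
Write $(q)_n=(1-q)\cdots(1-q^n)$. The free fermion realization of $V$ \cite{kac-raina} and Euler's expansion \cite[Corollary 2.2]{andrews} give the character
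\begin{equation}\label{eq:char}
\chi_V(q)=\sum_{k\ge0}\frac{q^{2k^2}}{(q)_{2k}}.
\end{equation}
The singular support is governed by a different series,
\begin{equation}\label{eq:P}
P(t,q)=\sum_{k,l\ge0}t^{2k+l}\,\frac{q^{4k^2+3kl+l^2}}{(q)_k(q)_l}\bigl(1-q^k+q^{k+l}\bigr).
\end{equation}
\end{nolabel}

\begin{thm}\label{thm:q}
$P(1,q)=\chi_V(q)$.
\end{thm}

\begin{nolabel}
Put $x_i=L_{-i-2}$ and $S=\C[x_0,x_1,\dots]$, with the derivation $\partial x_i=(i+1)x_{i+1}$. We grade $S$ by \emph{length} and by \emph{degree}, where $x_i$ has length $1$ and degree $i+2$. Let
\[
a=x_0^3,\qquad b=\tfrac16x_0^2x_3+x_0x_1x_2=\tfrac16L_{-5}L_{-2}^2+L_{-4}L_{-3}L_{-2}.
\]
As is well known, $R_V=\C[x_0]/(a)$. Hence $JR_V=S/(a)_\partial$, where $(\,\cdot\,)_\partial$ denotes the differential ideal generated by the given elements. The main theorem is the following.
\end{nolabel}

\begin{thm}\label{thm:main}
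For $V=\Vir_{3,4}$ the map $\pi$ induces an isomorphism of Poisson vertex algebras
\[
JR_V/(b)_\partial\xrightarrow{\ \sim\ }\gr_FV.
\]
Moreover $\sum_{p,n}\dim(\gr_F^pV_n)\,t^pq^n=P(t^{-2},tq)$.
\end{thm}

\begin{nolabel}
Say that a monomial \emph{contains the word $i_1\dots i_s$ at $\alpha$} if it is divisible by $x_{\alpha+i_1}\cdots x_{\alpha+i_s}$. Let
\[
\cW=\{000,\ 001,\ 002,\ 011,\ 012,\ 022,\ 0033,\ 0034,\ 0134,\ 0144,\ 01356\}.
\]
Let $\cP$ be the set of monomials containing no word of $\cW$ at any $\alpha\ge0$, with one change at $\alpha=0$: there the word $002$ is allowed, and $0023$, $00245$, $00255$, $002467$ are forbidden instead. Reading $x_i$ as a part of size $i+2$, this is the set of partitions of \cite[Theorem 3]{aeh}.
\end{nolabel}

\begin{thm}\label{thm:basis}
The PBW monomials indexed by $\cP$ form a basis of $V$. The generating function of $\cP$ by length and degree is $P(t,q)$. The number of elements of $\cP$ of degree $n$ is the number of partitions of $n$ into parts congruent to $\pm2,\pm3,\pm4,\pm5$ modulo $16$.
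\end{thm}

\begin{nolabel}
The algebra $A=S/(a,b)_\partial$ maps onto $\gr_FV$, so Theorem \ref{thm:main} asks for a sharp upper bound on its Hilbert series. In \cite{aeh} this takes three steps. A Gr\"obner basis is computed with SageMath. The partitions avoiding its leading terms are counted through five $q$-difference equations. Finally Theorem \ref{thm:q} is deduced from a recurrence of order eight found with \texttt{qMultiSum}.

Section \ref{sec:bound} replaces the first two steps. With $x(z)=\sum x_iz^i$, we attach to a vector $v$ of an $A$-module the orders $(\alpha,\beta)$ to which $x(z)v$ and $x(z)^2v$ vanish at $z=0$. A lemma on Taylor coefficients shows how these orders change when $v$ is multiplied by a leading coefficient of either field. The resulting rules are exactly the two contiguous relations of the double sum \eqref{eq:P}, and the bound follows by induction. The coefficients that must not vanish are visibly positive, so they need not be computed. Section \ref{sec:poly} replaces the third step by three short coupled recurrences, which follow from the $q$-Pascal rule. In Section \ref{sec:main} we deduce Theorem \ref{thm:main}, and then Theorem \ref{thm:basis} as a by-product. No result of \cite{aeh} is assumed.
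\end{nolabel}

\begin{nolabel}
Several ingredients come from earlier work. From \cite{aeh} we take the plan of comparing an upper bound with $\chi_V$, and also the polynomial versions of the identities in Section \ref{sec:poly}. The contiguous relations appear in Salazar's paper \cite{salazar}, which extends the computer-assisted method of \cite{aeh} to the other two irreducible Ising modules. Deriving $q$-difference equations from short exact sequences of cyclic modules is an idea of Capparelli, Lepowsky and Milas \cite{clm}. Bruschek, Mourtada and Schepers \cite{bms} use such sequences for the initial ideals of arc algebras. The study of products of fields through their vanishing on diagonals goes back to Feigin and Stoyanovsky \cite{fs}; see \cite{fjm} for the $(3,p)$ models. For recent work on singular supports of other vertex algebras see \cite{kanade,ad}. We know of no earlier proof of Theorem \ref{thm:main} besides that of \cite{aeh}.
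\end{nolabel}

\section{Preliminaries and notation}\label{sec:prelim}

\begin{nolabel}
The universal Virasoro vertex algebra of central charge $1/2$ has a basis of PBW monomials $L_{-n_1}\cdots L_{-n_m}\vac$ with $n_1\ge\dots\ge n_m\ge2$. We identify these with the monomials of $S$. The Ising model $V$ is its simple quotient, in which the singular vector
\[
s=\bigl(64L_{-2}^3+93L_{-3}^2-264L_{-4}L_{-2}-108L_{-6}\bigr)\vac
\]
vanishes. The space $F_pV_n$ is spanned by the PBW monomials of degree $n$ and length $m$ with $n-2m\ge p$ \cite[Proposition 2.6.1]{arakawa}. Thus the surjection of differential algebras $S\to\gr_FV$ kills the \emph{symbol}, that is, the part of greatest length, of every homogeneous vector that vanishes in $V$.
\end{nolabel}

\begin{lem}\label{lem:onto}
The map $S\to\gr_FV$ factors through $A=S/(a,b)_\partial$.
\end{lem}

\begin{proof}
The symbol of $s$ is $64a$. Using $[L_m,L_n]=(m-n)L_{m+n}$ for $m,n<0$, we find that modulo terms of length one
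\[
L_{-1}s\equiv\bigl(192L_{-3}L_{-2}^2-600L_{-5}L_{-2}+108L_{-4}L_{-3}\bigr)\vac.
\]
In $(L_{-2}L_{-1}-3L_{-3})s$ the two terms of length four combine to $192L_{-5}L_{-2}^2\vac$. The symbol of this vector is therefore
\[
-408x_0^2x_3+900x_0x_1x_2-279x_1^3=2574\,b-\tfrac{93}{2}\,\partial^3a.\qedhere
\]
\end{proof}

\begin{nolabel}
For integers $\alpha\ge-1$ and $\beta\ge0$ put
\[
\Phi^{\alpha,\beta}=\sum_{k,l\ge0}\frac{t^{2k+l}q^{e(k,l)}}{(q)_k(q)_l},\qquad e(k,l)=4k^2+3kl+l^2+(\alpha+1)l+\beta k.
\]
The exponent satisfies
\begin{equation}\label{eq:shift}
e(k+1,l)=e(k,l)+8k+3l+\beta+4,\qquad e(k,l+1)=e(k,l)+3k+2l+\alpha+2.
\end{equation}
Multiplying the summand by $1-q^k$ or by $1-q^l$, and shifting that index, gives the \emph{contiguous relations}
\begin{align}
\Phi^{\alpha,\beta}&=\Phi^{\alpha,\beta+1}+t^2q^{\beta+4}\,\Phi^{\alpha+3,\beta+8},\label{eq:c1}\\
\Phi^{\alpha,\beta}&=\Phi^{\alpha+1,\beta}+t\,q^{\alpha+2}\,\Phi^{\alpha+2,\beta+3}.\label{eq:c2}
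\end{align}
Since $1-q^k+q^{k+l}=q^l+(1-q^k)(1-q^l)$, we have
\begin{equation}\label{eq:Psplit}
P=\Phi^{0,0}+t^3q^8\Phi^{4,11}=\Phi^{0,1}+t^2q^4\Phi^{2,8}.
\end{equation}
The second equality uses \eqref{eq:c1} at $(0,0)$ and \eqref{eq:c2} at $(2,8)$.
\end{nolabel}

\begin{nolabel}\label{no:fields}
For $u\in A$ let $u(z)=e^{z\partial}u=\sum_{i\ge0}u_iz^i$. The map $u\mapsto u(z)$ is a ring homomorphism, and for $x=x_0$ it gives $x(z)=\sum x_iz^i$. Taylor's formula reads
\begin{equation}\label{eq:taylor}
f(y)u(z)=\sum_{i\ge0}(y-z)^i\,(f_iu)(z),\qquad f,u\in A.
\end{equation}
We write $O(z^d)$ for a series divisible by $z^d$. Let $G(y,z)$ be a power series with coefficients in a vector space. Multiplication by $y-z$ does not change the lowest power of $y$, or of $z$, occurring in $G$. So if $(y-z)^nG$ is divisible by $y^\alpha z^\beta$, then so is $G$.

For a bigraded quotient $B$ of $A$, let $H_B(t,q)$ be its Hilbert series, with $t$ marking length and $q$ marking degree. Inequalities between series are coefficientwise.
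\end{nolabel}

\section{A bound for the Hilbert series}\label{sec:bound}

In this section we prove that $H_A\le P$. We first record a few relations in $A$, and then apply them to vectors in $A$-modules.

\begin{nolabel}
Let $n\geq 2$ be even and $\rho>0$. Call $u\in A$ \emph{$(n,\rho)$-balanced} if
\[
x_iu=0\quad\text{for } i<n,\qquad\text{and}\qquad x_{n+1}u=\rho\,\partial(x_nu).
\]
We will need only the three elements
\[
M=x_0^2,\qquad N=x_2M,\qquad Q=x_4N.
\]
\end{nolabel}

\begin{lem}\label{lem:next}
Let $u$ be $(n,\rho)$-balanced and $w=x_nu$. Then $x_iw=0$ for $i<n+2$, and $x_{n+1}^2u=-\rho(n+2)\,x_{n+2}w$.
\end{lem}

\begin{proof}
Clearly $x_iw=0$ for $i<n$. Whenever $x_{i-1}w=0$, differentiating this equation gives
\[
x_{i-1}x_{n+1}u=\rho\,x_{i-1}\partial w=-\rho\,i\,x_iw.
\]
For $i=n$ the left side is zero, so $x_nw=0$. For $i=n+1$ the left side is $x_{n+1}w$, so $x_{n+1}w=0$. The case $i=n+2$ is the last assertion.
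\end{proof}

\begin{lem}\label{lem:MN}
The element $M$ is $(2,\frac38)$-balanced and $N$ is $(4,\frac27)$-balanced. Moreover
\begin{equation}\label{eq:MM}
M(y)M(z)=(y-z)^6K(y,z),\qquad\text{with $K$ symmetric and } K(z,z)=\tfrac12Q(z).
\end{equation}
\end{lem}

\begin{proof}
The relations $a=\partial a=0$ say that $x_0M=x_1M=0$. The relation $b=0$ gives
\[
\partial N=2x_0x_1x_2+3x_3M=\tfrac83x_3M.
\]
So $M$ is $(2,\frac38)$-balanced. By Lemma \ref{lem:next}, $x_iN=0$ for $i<4$ and $x_3^2M=-\frac32Q$. Hence
\[
M(y)M=(x_2y^2+x_3y^3+\cdots)^2M=\tfrac12Q\,y^6+2(x_5N+x_3x_4M)\,y^7+O(y^8).
\]
Together with \eqref{eq:taylor} this proves \eqref{eq:MM}. By symmetry the linear term of $K$ is $\frac14(y+z)\partial Q$. Setting $z=0$ and comparing with the last display gives $x_5N+x_3x_4M=\frac18\partial Q$. The Leibniz rule gives $\partial Q=5x_5N+\frac83x_3x_4M$. Eliminating $x_3x_4M$, we obtain $x_5N=\frac27\partial Q$.
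\end{proof}

\begin{lem}\label{lem:key}
Let $u$ be $(n,\rho)$-balanced and $w=x_nu$. Let $v$ be a vector in an $A$-module with $x(z)v=O(z^\alpha)$ and $u(z)v=O(z^\beta)$. Put $d=\alpha+\beta+1$ and $\kappa=\rho d-\alpha$. Suppose that $\kappa\ne\rho$ or that $w_{d-1}v=0$. Then $w(z)v=O(z^d)$ and
\begin{align*}
x(z)\,u_\beta v&=\kappa\,w_dv\;z^{\alpha+n+1}+O(z^{\alpha+n+2}),\\
u(z)\,x_\alpha v&=(1-\kappa)\,w_dv\;z^{\beta+n+1}+O(z^{\beta+n+2}).
\end{align*}
\end{lem}

\begin{proof}
By \eqref{eq:taylor} we have $x(y)u(z)=(y-z)^nG(y,z)$, where
\[
G(z,z)=w(z),\qquad(\partial_yG)(z,z)=\rho\,w'(z).
\]
By \ref{no:fields} we can write $G(y,z)v=y^\alpha z^\beta(h_0+h_1y+h_2z+\cdots)$. The first equation shows that $w(z)v=O(z^{d-1})$, with $w_{d-1}v=h_0$ and $w_dv=h_1+h_2$. The two lowest coefficients of the second equation are then
\[
\alpha h_0=\rho(d-1)h_0,\qquad(\alpha+1)h_1+\alpha h_2=\rho d\,(h_1+h_2).
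\]
Thus $(\kappa-\rho)h_0=0$, and so $h_0=0$ under either hypothesis. Also $h_1=\kappa\,w_dv$ and $h_2=(1-\kappa)w_dv$. Now take the coefficients of $z^\beta$ and of $y^\alpha$ in $x(y)u(z)v$.
\end{proof}

\begin{nolabel}
Let $\alpha\ge0$ and $2\alpha\le\beta\le2\alpha+3$. We say that a vector $v$ in an $A$-module has \emph{type} $(\alpha,\beta)$ if $Nv=0$ and, for some real $\mu\ge0$,
\[
x(z)v=O(z^\alpha),\qquad M(z)v=\mu\,x_\alpha x_{\alpha+2}v\;z^{2\alpha+2}+O(z^\beta).
\]
The term with $\mu$ matters only when $\beta=2\alpha+3$. In the other cases the last condition is just $M(z)v=O(z^\beta)$. The next proposition is the counterpart of \eqref{eq:c1} and \eqref{eq:c2} for modules.
\end{nolabel}

\begin{prop}\label{prop:step}
Let $v$ have type $(\alpha,\beta)$.
\begin{enumerate}
\item If $\beta\le2\alpha+1$, then $v'=M_\beta v$ has type $(\alpha+3,\beta+8)$, and the class of $v$ modulo $Av'$ has type $(\alpha,\beta+1)$.
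\item If $\beta\ge2\alpha+2$, then $v'=x_\alpha v$ has type $(\alpha+2,\beta+3)$, and the class of $v$ modulo $Av'$ has type $(\alpha+1,\beta)$.
\end{enumerate}
\end{prop}

\begin{proof}
The claims about $v$ modulo $Av'$ are immediate, as is $Nv'=0$.

a) Apply Lemma \ref{lem:key} to $u=M$. Here $\kappa-\rho=(3\beta-5\alpha)/8$. This is positive unless $\alpha=\beta=0$, and in that case we use the hypothesis $Nv=0$. With $\gamma=\alpha+\beta+1$ we obtain
\[
N(z)v=O(z^\gamma),\qquad x(z)v'=\kappa\,N_\gamma v\;z^{\alpha+3}+O(z^{\alpha+4}),\qquad\kappa>0.
\]
Apply the lemma again, to $u=N$ and the orders $(\alpha,\gamma)$. Its constant $\kappa'$ satisfies $\kappa'-\frac27=(2\gamma-5\alpha)/7>0$. With $\delta=2\alpha+\beta+2$ we obtain $Q(z)v=O(z^\delta)$ and $x_{\alpha+5}N_\gamma v=\kappa'Q_\delta v$. Therefore
\begin{equation}\label{eq:positive}
x_{\alpha+3}x_{\alpha+5}v'=\kappa\kappa'\,Q_\delta v,\qquad\kappa\kappa'>0.
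\end{equation}
By \eqref{eq:MM} and \ref{no:fields}, $M(y)M(z)v=(y-z)^6(yz)^\beta h(y,z)$, where $h$ is symmetric and $h(z,z)=\frac12z^{-2\beta}Q(z)v$. Since $\delta\ge2\beta+1$, the series $h$ has no constant term, and its linear term is $\frac14(y+z)Q_{2\beta+1}v$. Taking the coefficient of $z^\beta$ gives
\[
M(y)v'=\tfrac14Q_{2\beta+1}v\;y^{\beta+7}+O(y^{\beta+8}).
\]
If $\beta=2\alpha$, then $\delta=2\beta+2$ and the first term vanishes. If $\beta=2\alpha+1$, then $\delta=2\beta+1$ and $\beta+7=2(\alpha+3)+2$. By \eqref{eq:positive} the first term then has the required form, with $\mu=1/(4\kappa\kappa')$.

b) The equations $M_{2\alpha}v=M_{2\alpha+1}v=0$ say that $x_\alpha v'=x_{\alpha+1}v'=0$. So $x(z)v'=O(z^{\alpha+2})$. Apply Lemma \ref{lem:key} to $u=M$ and the orders $(\alpha,2\alpha+2)$. Now $\kappa=(\alpha+9)/8>1$. With $r=N_{3\alpha+3}v$ we obtain
\[
x_{\alpha+3}M_{2\alpha+2}v=\kappa\,r,\qquad M(z)v'=(1-\kappa)\,r\,z^{2\alpha+5}+O(z^{2\alpha+6}).
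\]
This settles the case $\beta=2\alpha+2$. If $\beta=2\alpha+3$, then $M_{2\alpha+2}v=\mu\,x_{\alpha+2}v'$, and so
\[
\kappa\,r=\mu\,x_{\alpha+2}x_{\alpha+3}v'=\tfrac\mu2M_{2\alpha+5}v'=\tfrac\mu2(1-\kappa)\,r.
\]
Since $\kappa>1$ and $\mu\ge0$, this forces $r=0$. Hence $M(z)v'=O(z^{2\alpha+6})$.
\end{proof}

\begin{prop}\label{prop:bound}
If $J\subset A$ is a bihomogeneous ideal and $v=1+J$ has type $(\alpha,\beta)$, then $H_{A/J}\le\Phi^{\alpha,\beta}$. Furthermore $H_A\le P$.
\end{prop}

\begin{proof}
Let $g\in A$ be bihomogeneous of length $m$ and degree $d$, and let $J'$ be the annihilator of $gv$. The exact sequence $0\to A/J'\xrightarrow{\,g\,}A/J\to A/(J+Ag)\to0$ gives
\begin{equation}\label{eq:exact}
H_{A/J}=H_{A/(J+Ag)}+t^mq^d\,H_{A/J'}.
\end{equation}
Take $g=M_\beta$ or $g=x_\alpha$, as in Proposition \ref{prop:step}. Then $t^mq^d$ is $t^2q^{\beta+4}$ or $tq^{\alpha+2}$, and the types of the generators in \eqref{eq:exact} match \eqref{eq:c1} or \eqref{eq:c2} term by term.

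We prove the inequality in degree $n$, for all $J$ at once, by induction on $n$. The induction hypothesis covers the last term of \eqref{eq:exact}, because $d>0$. So it suffices to treat $J+Ag$, whose type has $\alpha+\beta$ larger by one. After finitely many such steps we reach $\alpha\ge n$. Then $A/J$ is generated by elements of degree greater than $n$, and the inequality is clear.

For the last assertion take $J=0$ and $g=N$ in \eqref{eq:exact}. The generator of $A/AN$ has type $(0,0)$. By Lemmas \ref{lem:MN} and \ref{lem:next} we have $x(z)N=O(z^4)$, $x_4Q=x_5Q=0$ and $x_5^2N=-\frac{12}7x_6Q$. Thus $N^2=0$ and
\[
M(z)N=(x_4z^4+x_5z^5+\cdots)^2N=\tfrac27\,x_4x_6N\,z^{10}+O(z^{11}).
\]
So $N$ has type $(4,11)$, and $H_A\le\Phi^{0,0}+t^3q^8\Phi^{4,11}=P$ by \eqref{eq:Psplit}.
\end{proof}

\section{Three polynomial identities}\label{sec:poly}

In this section we prove Theorem \ref{thm:q}. The polynomial identities are those of \cite[Section 4]{aeh}, one of them in a different form. They become easy when they are proved together. For a sequence $X_n$ we write $\Delta X_n=X_n-X_{n-1}$.

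\begin{nolabel}
Let $[k,l,r]=(q)_{k+l+r}/\bigl((q)_k(q)_l(q)_r\bigr)$ for $k,l,r\ge0$, and let it be zero for all other integer triples. With $e(k,l)$ as in Section \ref{sec:prelim}, put
\[
U_n^{\alpha,\beta}=\sum_{4k+2l+r=n}q^{e(k,l)}\,[k,l,r].
\]
Then $U_n^{\alpha,\beta}\to\Phi^{\alpha,\beta}(1,q)$ coefficientwise as $n\to\infty$.

For $(k,l,r)\ne(0,0,0)$, three ways of telescoping $1-q^{k+l+r}$ give the Pascal rules
\begin{align*}
[k,l,r]&=[k,l,r-1]+q^r[k-1,l,r]+q^{r+k}[k,l-1,r]\\
&=[k,l,r-1]+q^r[k,l-1,r]+q^{r+l}[k-1,l,r]\\
&=[k-1,l,r]+q^k[k,l-1,r]+q^{k+l}[k,l,r-1].
\end{align*}
For all triples we also have
\[
(1-q^k)[k,l,r]=(1-q^{r+1})[k-1,l,r+1],\qquad(1-q^l)[k,l,r]=(1-q^{r+1})[k,l-1,r+1].
\]
Multiply these five identities by $q^{e(k,l)}$, put $r=n-4k-2l$, sum over $k$ and $l$, and shift indices using \eqref{eq:shift}. In the same order, they become
\begin{align}
\Delta U_n^{\alpha,\beta}&=q^{n+\alpha}U_{n-2}^{\alpha,\beta}+q^{n+\beta}U_{n-4}^{\alpha+1,\beta+4},\label{eq:u1}\\
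\Delta U_n^{\alpha,\beta}&=q^{n+\alpha}U_{n-2}^{\alpha,\beta-1}+q^{n+\beta}U_{n-4}^{\alpha+2,\beta+4},\label{eq:u2}\\
U_n^{\alpha,\beta}&=U_{n-1}^{\alpha+1,\beta+1}+q^{\alpha+2}U_{n-2}^{\alpha+2,\beta+4}+q^{\beta+4}U_{n-4}^{\alpha+3,\beta+8},\label{eq:u3}\\
U_n^{\alpha,\beta+1}+q^{\beta+4}U_{n-3}^{\alpha+3,\beta+8}&=U_n^{\alpha,\beta}+q^{n+\beta+1}U_{n-3}^{\alpha+1,\beta+4},\label{eq:u4}\\
U_n^{\alpha+1,\beta}+q^{\alpha+2}U_{n-1}^{\alpha+2,\beta+3}&=U_n^{\alpha,\beta}+q^{n+\alpha+1}U_{n-1}^{\alpha,\beta-1}.\label{eq:u5}
\end{align}
The first three hold for $n\ge1$ and the last two for all $n$.
\end{nolabel}

\begin{nolabel}
Let $\binom mj_q=[j,m-j,0]$ be the $q$-binomial coefficient, and put
\[
E_n^c=\sum_{k\ge0}q^{2k^2+ck}\binom{n-k}{2k}_q,\qquad D_n^c=\sum_{k\ge0}q^{2k^2+ck}\binom{n-k}{2k+1}_q.
\]
The two Pascal rules for $\binom mj_q$ give, for $n\ge1$,
\begin{equation}\label{eq:ED}
\begin{aligned}
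\Delta E_n^c&=q^{n+c-1}D_{n-2}^{c+1},&\qquad E_n^c&=E_{n-1}^{c+2}+q^{c+2}D_{n-2}^{c+4},\\
\Delta D_n^c&=q^{n-1}E_{n-1}^{c-3},& D_n^c&=E_{n-1}^c+qD_{n-1}^{c+2}.
\end{aligned}
\end{equation}
\end{nolabel}

\begin{prop}\label{prop:poly}
Define
\[
X_n=U_n^{-1,0}-qU_{n-2}^{1,4},\qquad Y_n=U_{n-1}^{0,1}+qU_{n-2}^{0,4},\qquad Z_n=U_{n-2}^{0,3}+qU_{n-3}^{1,5}.
\]
Then $(X_n,Y_n,Z_n)=(E_n^0,D_n^1,D_{n-1}^2)$ for all $n\ge0$.
\end{prop}

\begin{proof}
For $n=0,1,2,3$ both triples take the values
\[
(1,0,0),\qquad(1,1,0),\qquad(1,\,1+q,\,1),\qquad(1+q^2,\,1+q+q^2,\,1+q).
\]
It remains to show that for $n\ge4$ both satisfy the system
\begin{equation}\label{eq:system}
\Delta X_n=q^{n-1}Y_{n-2},\quad\ \Delta Y_n=q^{n-1}(X_{n-2}+Z_{n-2}),\quad\ \Delta Z_n=q^{n-2}(Y_{n-3}+q^{n-3}Z_{n-4}).
\end{equation}
For the single sums, \eqref{eq:ED} gives
\begin{align*}
q^{1-n}\Delta E_n^0&=D_{n-2}^1,\qquad\qquad q^{1-n}\Delta D_n^1=E_{n-1}^{-2}=E_{n-2}^0+D_{n-3}^2,\\
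q^{2-n}\Delta D_{n-1}^2&=E_{n-2}^{-1}=E_{n-3}^1+qD_{n-4}^3=E_{n-4}^1+q^{n-3}D_{n-5}^2+qD_{n-4}^3=D_{n-3}^1+q^{n-3}D_{n-5}^2.
\end{align*}
For the double sums, first note that \eqref{eq:u3} at $(\alpha,\beta)=(-1,0)$ gives
\begin{equation}\label{eq:X}
X_n=U_{n-1}^{0,1}+q^4U_{n-4}^{2,8},\qquad n\ge1.
\end{equation}
Apply \eqref{eq:u1} to both terms in the definition of $X_n$, and then use \eqref{eq:X}:
\[
q^{1-n}\Delta X_n=X_{n-2}+qU_{n-4}^{0,4}-q^4U_{n-6}^{2,8}=Y_{n-2}.
\]
Apply \eqref{eq:u1} to the first term of $Y_n$ and \eqref{eq:u2} to the second:
\[
q^{1-n}\Delta Y_n=U_{n-3}^{0,1}+qU_{n-5}^{1,5}+U_{n-4}^{0,3}+q^4U_{n-6}^{2,8}=X_{n-2}+Z_{n-2}.
\]
Finally apply \eqref{eq:u2} to both terms of $Z_n$, and then use \eqref{eq:u4} and \eqref{eq:u5}:
\begin{align*}
q^{2-n}\Delta Z_n&=\bigl(U_{n-4}^{0,2}+q^5U_{n-7}^{3,9}\bigr)+q\bigl(U_{n-5}^{1,4}+q^2U_{n-6}^{2,7}\bigr)\\
&=\bigl(U_{n-4}^{0,1}+q^{n-2}U_{n-7}^{1,5}\bigr)+q\bigl(U_{n-5}^{0,4}+q^{n-4}U_{n-6}^{0,3}\bigr)=Y_{n-3}+q^{n-3}Z_{n-4}.\qedhere
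\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:q}]
Let $n\to\infty$ in $X_n=E_n^0$. By \eqref{eq:X} and \eqref{eq:Psplit} the left side tends to $P(1,q)$. By \eqref{eq:char} the right side tends to $\chi_V(q)$.
\end{proof}

\begin{rem}
The limits of the other two identities are, at $t=1$,
\[
\sum_{k\ge0}\frac{q^{2k^2+k}}{(q)_{2k+1}}=\Phi^{0,1}+q\Phi^{0,4},\qquad
\sum_{k\ge0}\frac{q^{2k^2+2k}}{(q)_{2k+1}}=\Phi^{0,3}+q\Phi^{1,5}=\Phi^{-1,2}-q^6\Phi^{3,10}.
\]
The last equality follows from \eqref{eq:c1} and \eqref{eq:c2}. These are the formulas of \cite[Theorem 4]{aeh} for the characters of the modules of highest weights $1/16$ and $1/2$, normalized to begin with $1$.
\end{rem}

\section{The singular support and a PBW basis}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:onto}, Proposition \ref{prop:bound} and Theorem \ref{thm:q} give
\[
\chi_V(q)\le H_A(1,q)\le P(1,q)=\chi_V(q).
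\]
So the surjection $A=JR_V/(b)_\partial\to\gr_FV$ is bijective. In other words $(b)_\partial$ is the kernel of the morphism of Poisson vertex algebras $\pi$, which proves the first assertion. The series $P-H_A$ has nonnegative coefficients and vanishes at $t=1$, so $H_A=P$. The elements of length $m$ and degree $n$ form $\gr_F^{n-2m}V_n$, and the second assertion follows.
\end{proof}

\begin{nolabel}
The monomial basis is obtained by recording the elements $g$ used in the proof of Proposition \ref{prop:bound}. Let $\cB^{\alpha,\beta}$ be the set of monomials in $x_\alpha,x_{\alpha+1},\dots$ that contain no word of $\cW$ anywhere and, according as $\beta-2\alpha=0,1,2,3$, contain at $\alpha$ no word of
\[
\emptyset,\qquad\{00\},\qquad\{00,01\},\qquad\{00,01,11,023\}.
\]
Sorting monomials by divisibility by the indicated factor gives
\begin{equation}\label{eq:sets}
\begin{aligned}
\cB^{\alpha,2\alpha}&=\cB^{\alpha,2\alpha+1}\amalg x_\alpha^2\,\cB^{\alpha+3,2\alpha+8},\\
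\cB^{\alpha,2\alpha+1}&=\cB^{\alpha,2\alpha+2}\amalg x_\alpha x_{\alpha+1}\,\cB^{\alpha+3,2\alpha+9},\\
\cB^{\alpha,\beta}&=\cB^{\alpha+1,\beta}\amalg x_\alpha\,\cB^{\alpha+2,\beta+3}\qquad(\beta=2\alpha+2,\ 2\alpha+3),\\
\cP&=\cB^{0,0}\amalg x_0^2x_2\,\cB^{4,11}.
\end{aligned}
\end{equation}
Indeed, in each line the forbidden words of length at most three, together with $0023$ in the last line, confine the cofactor to the stated variables. Apart from avoiding $\cW$, the cofactor is then subject to the following conditions at its initial index.
\begin{itemize}
\item In the first line, $0033$ and $0034$ forbid $00$ and $01$.
\item In the second line, $022$ at $\alpha+1$ forbids $00$, and $0134$, $0144$, $01356$ forbid $01$, $11$, $023$.
\item In the third line, $022$ forbids $00$. When $\beta=2\alpha+3$, the word $023$ also forbids $01$.
\item In the last line, $022$ at $2$ forbids $00$, and $00245$, $00255$, $002467$ forbid $01$, $11$, $023$.
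\end{itemize}
\end{nolabel}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
In Proposition \ref{prop:step} a), the vector $M_\beta v$ equals $x_\alpha^2v$ if $\beta=2\alpha$, and $2x_\alpha x_{\alpha+1}v$ if $\beta=2\alpha+1$. So \eqref{eq:sets} follows the same recursion as \eqref{eq:exact}, \eqref{eq:c1} and \eqref{eq:c2}. The induction of Proposition \ref{prop:bound} therefore shows that $\cB^{\alpha,\beta}$ has generating function $\Phi^{\alpha,\beta}$, and that it spans $A/J$ whenever $1+J$ has type $(\alpha,\beta)$. By the last line of \eqref{eq:sets}, the set $\cP$ spans $A$ and has generating function $P=H_A$. It is thus a basis of $A\simeq\gr_FV$, and it lifts to a basis of $V$.

The last assertion follows from Theorem \ref{thm:q} and the Jackson--Slater identity \cite{slater}, which states that the sum \eqref{eq:char} equals $\prod(1-q^n)^{-1}$, taken over $n\geq1$ congruent to $\pm2,\pm3,\pm4,\pm5$ modulo $16$.
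\end{proof}

\section{Conclusion}

The upper bound rests on one property of the relations $a$ and $b$: they say that $L_{-2}^2$ is balanced. Lemma \ref{lem:key} turns this property into the contiguous relations for the matrix $\left(\begin{smallmatrix}8&3\\3&2\end{smallmatrix}\right)$, and the explicit Gr\"obner basis of \cite{aeh} is never constructed. The four exceptional partitions of \cite{aeh} reflect the single fact that $L_{-4}L_{-2}^2$ has type $(4,11)$. It would be interesting to know whether finitely many families of types also control the singular supports of the other minimal models.

\end{document}
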